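\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\def\qed{~\rule{1mm}{2.5mm}}
\def\Z{{\bf Z}}\def\R{{\bf R}}\def\C{{\bf C}}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cD{{\cal D}}\def\cO{{\cal O}}
\def\sgn{\operatorname{sgn}}
\def\pf{\noindent{\it Proof.}\quad}
\begin{document}
\title{Noncommutative discrete dynamical systems with\\
$W(A^{(1)}_{n_1-1}\times\cdots\times A^{(1)}_{n_\nu-1})$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The affine Weyl group of type $A^{(1)}_{m-1}\times A^{(1)}_{n-1}$ is realized by explicit automorphisms of the free skew field in $mn$ variables. More generally, every convex lattice polygon gives a faithful noncommutative birational action of a product of affine Weyl groups, one for each side. The representation of Kajiwara, Noumi and Yamada is a specialization, and the translations define $q$-Painlev\'e systems in free variables or in matrices of any size.
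\end{abstract}

\section{Introduction}

Kajiwara, Noumi and Yamada \cite{KNY} proved that two birational actions of affine Weyl groups, on the rows and on the columns of an $m\times n$ matrix, commute. For commuting variables this representation has since been made non-autonomous \cite{KNY2,NY} and explained by cluster mutations \cite{ILP,MOT}. George and Ramassamy \cite{GeR} extended it to the dimer model of any convex lattice polygon, with one affine symmetric group for each side.

Less is known when the variables do not commute. There is a version for $q$-commuting variables \cite{ILP}, and we recall that G.~Kuroki announced a quantization of both actions for coprime $m,n$. Without commutation relations, Doliwa \cite{D1} obtained a rational action of a single symmetric group, assuming that the products over a period are central. Doliwa and Noumi \cite{DN} showed that without this assumption one gets series which are not rational. Goncharov and Kontsevich \cite{GKo} developed the local moves of the noncommutative dimer model, and Bobrova \cite{B} recently gave a noncommutative representation of type $D^{(1)}$. To our knowledge, the two commuting actions of \cite{KNY} have not been available in free variables. We construct them here, and we obtain noncommutative actions for all polygons.

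Section 2 contains the transformations and the results: Theorem \ref{th:free} for an $m\times n$ matrix, and the main result, Theorem \ref{th:main}, for a polygon. Both are proved in section 3. In section 4 we recover the theorem of \cite{KNY} and derive noncommutative $q$-Painlev\'e systems.

\section{Affine Weyl group actions}

A division ring $\cD$ generated by a subring $\cA$ is the {\em universal division ring of fractions} of $\cA$ if every homomorphism $\varphi$ from $\cA$ to a division ring extends to a subring $\cO_\varphi\subset\cD$ in which each element with nonzero image is invertible \cite[Ch.~7]{C}. For the group algebra of a free group over a field, this is the {\em free skew field}. We write $\widetilde W(A^{(1)}_{n-1})$ for the group of bijections $\sigma$ of $\Z$ with $\sigma(i+n)=\sigma(i)+n$. It is the semidirect product of $W(A^{(1)}_{n-1})$, which is trivial for $n=1$, and the group of shifts.

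Let $m,n\ge2$, and let ${\cal K}$ be the free skew field on $y_{ij}$ ($1\le i\le m$, $1\le j\le n$) over the central field $\C(q,h_1,\dots,h_m,k_1,\dots,k_n)$. For other integer indices put
\begin{equation}
h_{i+m}=qh_i,\quad k_{j+n}=qk_j,\quad y_{i,j+n}=h_iy_{ij},\quad y_{i+m,j}=k_jy_{ij}.
\end{equation}
Let $\pi$ be the shift $i\to i+1$ and $\rho$ the shift $j\to j+1$. Let $r_i$ exchange $h_i,h_{i+1}$, let $s_j$ exchange $k_j,k_{j+1}$, and put
\begin{align}
r_i(y_{ij})&=P_{ij}\,y_{ij},& r_i(y_{i+1,j})&=-P_{i,j-1}^{-1}\,y_{i+1,j},\label{eq:r}\\
s_j(y_{ij})&=y_{ij}\,Q_{ij},& s_j(y_{i,j+1})&=-y_{i,j+1}\,Q_{i-1,j}^{-1},\label{eq:s}
\end{align}
where
\begin{equation}
P_{ij}=\frac{h_i}{h_{i+1}-h_i}\sum_{l=1}^n y_{i+1,j+l}\,y_{i,j+l}^{-1},\quad
Q_{ij}=\frac{k_j}{k_{j+1}-k_j}\sum_{l=1}^m y_{i+l,j}^{-1}\,y_{i+l,j+1}.
\end{equation}
The other rows modulo $m$ are fixed by $r_i$, and the other columns modulo $n$ by $s_j$. The remaining parameters are fixed as well.

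\begin{theorem}\label{th:free}
These formulas define automorphisms of ${\cal K}$. The groups $\langle\pi,r_0,\dots,r_{m-1}\rangle$ and $\langle\rho,s_0,\dots,s_{n-1}\rangle$ commute, and they give a faithful action of $\widetilde W(A^{(1)}_{m-1})\times\widetilde W(A^{(1)}_{n-1})$.
\end{theorem}

In the variables $y_{ij}^{-1}y_{i,j+1}$, whose row products are central, the maps $r_i$ alone are of the kind found in \cite{D1}. Their form (\ref{eq:r}) is that of a periodic Pitman transform \cite{CGS}. The variables $y_{ij}$ let the two groups act together, one from the left and one from the right.

\begin{example}{\rm
For $(m,n)=(2,3)$ we have
\begin{align*}
r_1(y_{11})&=(h_2-h_1)^{-1}\bigl(h_2y_{21}+h_1y_{22}y_{12}^{-1}y_{11}+h_1y_{23}y_{13}^{-1}y_{11}\bigr),\\
r_1(y_{21})&=(1-h_2/h_1)\bigl(y_{21}y_{11}^{-1}+y_{22}y_{12}^{-1}+y_{23}y_{13}^{-1}\bigr)^{-1}y_{21},\\
s_1(y_{11})&=(k_2-k_1)^{-1}\bigl(k_2y_{12}+k_1y_{11}y_{21}^{-1}y_{22}\bigr),\\
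s_1(y_{12})&=(1-k_2/k_1)\,y_{12}\bigl(y_{11}^{-1}y_{12}+y_{21}^{-1}y_{22}\bigr)^{-1},
\end{align*}
and $r_1s_1(y_{11})=s_1r_1(y_{11})=P_{11}y_{11}Q_{11}+y_{22}$.}
\end{example}

We turn to the general case. Let $\Delta$ be a convex lattice polygon of area $A>0$ with $g$ interior lattice points. Regard its side vectors $\ell_1,\dots,\ell_\nu$, in counterclockwise order, as linear forms on $\Z^2$. Let $n_a$ be the lattice length of $\ell_a$, and $B=\sum n_a$. For $v\in\Z^\nu$ put $|v|=\sum v_a$. Let $\epsilon_a$ be the unit vectors and $\Lambda=\{v:|v|=0\}$. Then $\ell=(\ell_a)$ maps $\Z^2$ into $\Lambda$.

A {\em solution} over a division ring is a family of nonzero elements $f_{ab}(v)$ ($v\in\Lambda$, $1\le a,b\le\nu$) such that
\begin{align}
f_{ab}(v)f_{bc}(v)&=f_{ac}(v),\label{H1}\\
f^c_{ab}f^a_{bc}f^b_{ca}&=-1&&(a,b,c\mbox{ distinct}),\label{H2}\\
f^d_{ab}-f^c_{ab}&=f^b_{ac}f^d_{cb}&&(a,b,c,d\mbox{ distinct}).\label{H3}
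\end{align}
Here a superscript $c$ means the value at $u+\epsilon_c$, and $u$ is any point with $|u|=-1$. These are the quasi-Pl\"ucker relations \cite{GR}, and also a form of the non-Abelian Hirota--Miwa system \cite{Ni,D2}. They hold for the {\em ratios} of pairwise independent vectors $\phi_a$ in a two-dimensional left vector space, defined by $\phi_a\equiv f^c_{ab}\phi_b \bmod \phi_c$. Indeed, we then have
\begin{equation}\label{eq:vec}
\phi_a=f^c_{ab}\phi_b+f^b_{ac}\phi_c .
\end{equation}
Solving this for $\phi_b$ gives (\ref{H2}), and reducing it modulo $\phi_d$ gives (\ref{H3}).

Choose integral linear forms $\kappa_a$ with $\kappa_a\wedge\ell_a=n_a\det$. Let $\xi_a,\eta_a$ be the basis of $\Z^2$ dual to $\kappa_a,\ell_a/n_a$. Fix a set $J$ of sides. A solution is {\em quasi-periodic} if
\begin{equation}\label{eq:qp}
\begin{gathered}
f_{ab}(v+\ell(\lambda))=\mu_{a,v_a}(\lambda)\,f_{ab}(v)\,\mu_{b,v_b}(\lambda)^{-1}\qquad(\lambda\in\Z^2),\\
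\mu_{a,i}(\lambda)=h_{a,i}^{\kappa_a(\lambda)}\,q^{\kappa_a(\lambda)\ell_a(\lambda)/2n_a},\qquad h_{a,i+n_a}=qh_{a,i},
\end{gathered}
\end{equation}
where $q^{1/2}$ and the multipliers $h_{a,i}$ with $a\in J$ are central. The multipliers are part of the data. The rule is consistent, because $\mu_{a,i+\ell_a(\lambda)}(\lambda')\mu_{a,i}(\lambda)=q^{\det(\lambda',\lambda)/2}\mu_{a,i}(\lambda+\lambda')$ with a factor independent of $a$.

Let $a\in J$, $n_a\ge2$, $i\in\Z/n_a\Z$, and $\chi=h_{a,i+1}/h_{a,i}$. The {\em potential} $U=U_{a,i}$ is the function on $\Lambda_{a,i}=\{v\in\Lambda: v_a\equiv i\}$ satisfying
\begin{equation}\label{eq:U}
U^d-U^c=f^a_{ac}f^d_{ca},\qquad U(v+\ell(\lambda))=\chi^{\kappa_a(\lambda)}U(v),
\end{equation}
for $u_a\equiv i$ and distinct $a,c,d$. Thus $(\chi-1)U(v)$ is the finite sum of these increments along a path from $v$ to $v+\ell(\xi_a)$. The reflection $r_{a,i}:f\mapsto f'$ exchanges $h_{a,i}$ and $h_{a,i+1}$, and is given for $c\neq a$ by
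\begin{equation}\label{eq:refl}
f'_{ac}(v)=\begin{cases}
U(v)\,f_{ac}(v)&(v_a\equiv i),\\
-U(v-\epsilon_a+\epsilon_c)^{-1}f_{ac}(v)&(v_a\equiv i+1),\\
f_{ac}(v)&(\mbox{otherwise}).
\end{cases}
\end{equation}
The other components follow from (\ref{H1}). A translation $\beta\in\Lambda$ acts by $f_{ab}(v)\mapsto f_{ab}(v+\beta)$ and $h_{a,i}\mapsto h_{a,i+\beta_a}$. The group to be realized is
\begin{equation}
W_J=\Bigl(\prod_{a\in J}W(A^{(1)}_{n_a-1})\Bigr)\rtimes\Lambda\ \subset\ \prod_{a=1}^\nu\widetilde W(A^{(1)}_{n_a-1}).
\end{equation}

It remains to specify the variables. Choose positive integers $\gamma_a$ such that the points $\ell_a/\gamma_a$ are, in this order, the vertices of a convex polygon. This is possible since the unit vectors in the directions $\ell_a$ have that property. For $t\in\R^\nu$ consider the functions $\theta_a=t_a+L_a$ on $\R^2\times\R$, where $L_a(p,z)=\ell_a(p)+\gamma_az$. The planes $\theta_a\in\Z$ cut $\R^3$ into cells
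\begin{equation}
C(v,S)=\{\theta_a=v_a\ (a\in S),\quad v_a-1<\theta_a<v_a\ (a\notin S)\},
\end{equation}
and we call $|v|$ the {\em level} of the cell. Fix $t$ such that no four planes meet. The nonempty segments $C(v,\{a,b\})$ of level $0$ are the edges of a $\Z^2$-periodic trivalent graph $\Gamma_t$. Its vertices are the triple points of level $0$ ({\em white}) and of level $-1$ ({\em black}).

Let $\cA$ be the $\C$-algebra with invertible generators $q^{1/2}$, $h_{a,i}$, and $f_{ab}(v)=f_{ba}(v)^{-1}$ for the edges $C(v,\{a,b\})$ of $\Gamma_t$. Its relations are (\ref{H1}) at the white vertices, (\ref{H2}) at the black vertices, and (\ref{eq:qp}) with its centrality conditions.

\begin{theorem}\label{th:main}
Let $\Delta$ be any convex lattice polygon and $J$ any set of its sides.
\begin{itemize}
\item[\rm(i)] $\cA$ has a universal division ring of fractions $\cD$. If $J$ omits a side, $\cD$ is the free skew field on $2A+\sum_{a\notin J}n_a$ variables over $\C(q^{1/2},h_{a,i}:a\in J)$. Otherwise $\cA$ is the group algebra of a central extension of $\pi_1(\Sigma)*F_{B-1}$, where $\Sigma$ is the closed orientable surface of genus $g$ and $F_{B-1}$ is free of rank $B-1$.
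\item[\rm(ii)] The generators of $\cA$ extend uniquely to a quasi-periodic solution over $\cD$.
\item[\rm(iii)] The reflections $r_{a,i}$ and the translations define automorphisms of $\cD$, which give a faithful action of $W_J$. In particular, the affine Weyl groups of different sides commute.
\end{itemize}
\end{theorem}

When $J$ contains all sides, $W_J/\ell(\Z^2)$ is the group that appears in \cite{GeR} for commuting variables. When $J$ omits exactly one side, $W_J$ is a direct product of extended affine Weyl groups. The polygon with sides $n_a(1,a)$ ($a=1,\dots,r$) and one closing side therefore gives the following.

\begin{corollary}
For any $r\ge2$ and positive integers $n_1,\dots,n_r$, the transformations above give a faithful action of $\prod_{a=1}^r\widetilde W(A^{(1)}_{n_a-1})$ on a finitely generated free skew field.
\end{corollary}

\section{Proof of Theorems \ref{th:free} and \ref{th:main}}

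In the first two parts, $f$ is a quasi-periodic solution over any division ring, with $h_{a,i}\ne h_{a,j}$ for $a\in J$ and $i\not\equiv j \bmod n_a$. We call $f$ {\em regular} if the potentials vanish nowhere, for $f$ and for all its successive reflections. We first show that $W_J$ acts on regular solutions. The last two parts construct a regular solution over $\cD$ and pass to automorphisms.

\medskip\noindent
{\bf The first part} (affine Weyl group relations):
Choose an auxiliary side $o$. For $c\neq o$, let $T_c$ be the shift of the argument by $\epsilon_c-\epsilon_o$, and put $e_c=f_{co}$. In the first two parts the indices $a,b,c,d$ differ from $o$, unless stated otherwise.

\begin{lemma}\label{lem:w}
A family of nonzero elements satisfying (\ref{H1}) is a solution if and only if there is a function $w$ on $\Lambda$ with
\begin{equation}\label{eq:lin}
T_ce_b=e_b\,x_{bc},\qquad x_{bc}=T_bw-T_cw\qquad(b\ne c).
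\end{equation}
\end{lemma}

\pf
Put $x_{bc}=e_b^{-1}T_ce_b$. For a solution, (\ref{H2}) for $(b,o,c)$ and (\ref{H3}) for $(b,o,c,d)$ read $x_{bc}=-x_{cb}$ and $x_{bd}=x_{bc}+x_{cd}$. Computing $T_cT_de_b$ in two ways gives
\begin{equation}\label{eq:xx}
x_{bc}\,T_cx_{bd}=x_{bd}\,T_dx_{bc},
\end{equation}
and hence
\[
x_{bc}\,(T_dx_{bc}+T_bx_{cd}+T_cx_{db})=(x_{bc}+x_{cd}+x_{db})\,T_dx_{bc}=0 .
\]
So the differences prescribed for $w$ add up to zero around both kinds of triangles in each root lattice $v_o=\mbox{const}$. These triangles are the 2-cells of the tiling of a hyperplane by slices of unit cubes. Therefore $w$ exists.

Conversely, assume (\ref{eq:lin}) and let $v=u+\epsilon_o$. The $f^c_{ab}$, with $o$ allowed as an index, are the ratios of the vectors $\phi_o=(0,1)$ and $\phi_b=e_b(v)\,(1,T_bw(v))$. So (\ref{H2}) and (\ref{H3}) hold.\qed

\begin{lemma}\label{lem:refl}
The potential $U_{a,i}$ exists and is unique. If it vanishes nowhere, then (\ref{eq:refl}) is a quasi-periodic solution.
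\end{lemma}

\pf
We work with functions on $\Lambda_{a,i}$. Put $e=e_a$, $E=T_ae_a$, $U_c=T_cU$ and $\omega_c=E\,(T_ce)^{-1}=E\,x_{ac}^{-1}e^{-1}$ for $c\neq a$. We have
\[
f^a_{ao}f^c_{oa}=\omega_c,\qquad f^a_{ac}f^o_{ca}=-\omega_c,\qquad
f^a_{ac}f^d_{ca}=E\,x_{ca}^{-1}x_{cd}\,x_{ad}^{-1}e^{-1}=\omega_d-\omega_c .
\]
So the first equation of (\ref{eq:U}) is equivalent to $U_c-U=\omega_c$. By (\ref{eq:lin}),
\begin{equation}\label{eq:two}
\omega_c+T_c\omega_d=E\,(T_a^2w-T_cT_dw)\,(T_cT_de)^{-1},
\end{equation}
where $c=d$ is allowed. This is symmetric in $c,d$, so on each layer $v_a=\mbox{const}$ there is a primitive $U$, unique up to an additive constant. By (\ref{eq:qp}), $U(v+\ell(\xi_a))-\chi U(v)$ is constant on the layer. Since $\chi\neq1$, exactly one primitive makes it zero. Uniqueness then gives the invariance under $\ell(\eta_a)$.

The quasi-periodicity of $f'$ follows from (\ref{eq:U}). Formula (\ref{eq:refl}) says that
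\begin{equation}\label{eq:e'}
e'=Ue,\qquad E'=-U^{-1}E,\qquad T_ae'_c=(T_ae_c)\,E^{-1}U_cU^{-1}E\quad(c\ne a),
\end{equation}
and that $e'_c=e_c$ off $\Lambda_{a,i+1}$. Let $w'=w$ off $\Lambda_{a,i+1}$, and put
\begin{equation}\label{eq:w'}
T_aw'=T_aw+e^{-1}U^{-1}E .
\end{equation}
For $x'_{bc}=T_bw'-T_cw'$, the equation $U_c=U+\omega_c$ gives
\begin{equation}\label{eq:x'}
x'_{ac}=e^{-1}U^{-1}U_c\,T_ce,\qquad T_ax'_{ac}=E^{-1}UU_c^{-1}\,T_cE .
\end{equation}
These are the equations (\ref{eq:lin}) for $e'_a$. Next, $(T_ae_c)E^{-1}=-e_ce^{-1}\omega_c^{-1}$ and $\omega_c^{-1}U_cU^{-1}\omega_c=U^{-1}U_c$. So (\ref{eq:e'}) and (\ref{eq:x'}) give
\[
T_ae'_c=e_c\,x'_{ca},\qquad (T_ae'_c)\,T_ax'_{ca}=T_a^2e_c .
\]
The only other equation affected is $T_de'_c=e'_cx'_{cd}$ on $\Lambda_{a,i+1}$, with $c,d\ne a$. It reads $x'_{cd}\,T_dx'_{ca}=x'_{ca}\,T_ax'_{cd}$. Substitute $x'_{cd}=x'_{ca}+x'_{ad}$ and $T_ax'_{cd}=T_dx'_{ca}+T_cx'_{ad}$. The result is (\ref{eq:xx}) for $x'$ with $b=a$, which follows from the equations for $e'_a$.\qed

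\medskip
Now let $f$ be regular. After $r_{a,i}$ the increment $\omega_c$ becomes $-U^{-1}\omega_cU_c^{-1}=U_c^{-1}-U^{-1}$. So the new potential is $U^{-1}$, and $r_{a,i}^2=1$. The reflection $r_{a,i}$ uses and changes the $f_{ac}$ only on $\Lambda_{a,i}\cup\Lambda_{a,i+1}$. Hence non-adjacent reflections of the same side commute.

For the braid relation let $n_a\ge3$, $r=r_{a,i}$ and $r'=r_{a,i+1}$. Call $U=U_{a,i}$ and $V=T_aU_{a,i+1}$ the first and second potentials. Let $U^*$ be the first potential after $r'$, and $V^*$ the second potential after $r$. By (\ref{eq:e'}),
\[
T_cU^*-U^*=V(U_c-U),\qquad T_cV^*-V^*=-(T_cV-V)\,U_c .
\]
The functions $U^*$, $V^*$ and $VU$ all have the multiplier $h_{a,i+2}/h_{a,i}\neq1$. Therefore
\begin{equation}\label{eq:star}
U^*=VU+V^* .
\end{equation}
Apply this identity to the solutions obtained after $r$ and after $r'$. It shows that the first potential after $r$ and then $r'$ is $U^*U^{-1}$, and that the second potential after $r'$ and then $r$ is $-V^{-1}V^*$. So $rr'r$ and $r'rr'$ multiply $(e_a,T_ae_a,T_a^2e_a)$ on the left by
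\[
\bigl(U^*,\ U(U^*)^{-1}V^*U^{-1},\ -(V^*)^{-1}\bigr),\qquad
\bigl(U^*,\ V^{-1}V^*(U^*)^{-1}V,\ -(V^*)^{-1}\bigr),
\]
respectively. By (\ref{eq:star}) both middle entries equal $1-U(U^*)^{-1}V$. Thus the two results have the same $e_a$, and so the same $x_{ca}$. They have the same $e_c$ too, since $e_c$ is unchanged on $\Lambda_{a,i}$ and $T_ae_c=e_cx_{ca}$. Finally, the definitions show that conjugation by a translation shifts the index $i$ of $r_{a,i}$ as required.

\medskip\noindent
{\bf The second part} (commutativity):
Let $r=r_{a,i}$ and $s=r_{b,j}$ with $a\ne b$, and choose $o\ne a,b$. We transform $w$ along with $f$ by (\ref{eq:w'}).

The reflection $s$ leaves $w$ and $e_a$ unchanged off $\Lambda_{b,j+1}$. We claim that it leaves $U_{a,i}$ unchanged there too. Any two such points in a layer $v_a=\mbox{const}$ are joined by single steps which avoid $\Lambda_{b,j+1}$ and double steps $T_b^{\pm2}$ which jump over it. The increments are $\omega_c$ for a single step, and (\ref{eq:two}) with $c=d=b$ for a double step. They involve only unchanged quantities. Since the complement of $\Lambda_{b,j+1}$ is stable under $\ell(\xi_a)$, the claim follows. The same holds with $r$ and $s$ interchanged.

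Consequently $rs$ and $sr$ give the same $e_a$ off $\Lambda_{b,j+1}$, the same $e_b$ off $\Lambda_{a,i+1}$, and the same $w$ off $\Lambda_{a,i+1}\cap\Lambda_{b,j+1}$. On $\Lambda_{a,i}\cap\Lambda_{b,j}$, the equation
\[
T_b^2e_a=e_a\,(T_aw-T_bw)(T_aT_bw-T_b^2w)
\]
determines the remaining value $T_aT_bw$ from quantities which agree. So the two functions $w$ coincide. Each $e_c$ with $c\ne a,b$ is unchanged on $\Lambda_{a,i}\cap\Lambda_{b,j}$. Now (\ref{eq:lin}) shows that $e_a$, $e_b$ and the other $e_c$ agree everywhere. Thus $rs=sr$, and $W_J$ acts on regular solutions. We write this as a right action $f\mapsto f^\sigma$.

\medskip\noindent
{\bf The third part} (initial data):
The graphs $\Gamma_t$ are a periodic form of Galashin's sections of zonotopal tilings \cite{Ga}, whose cycles of moves are studied in \cite{BW}. The noncommutative square move and its consistency are due to \cite{GKo}, and the surface $\Sigma$ below is the conjugate surface of \cite{GKe}. We prove what we need in the present setting.

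Any three of the $L_a$ are independent. Any four, labelled $1,2,3,4$ in cyclic order, satisfy an integral relation with alternating signs. So the $t$ for which four planes meet form a locally finite union of hyperplanes, the {\em walls}. When $t$ crosses a wall at a general point, the arrangement changes only near isolated quadruple points $C(u,1234)$, where a small tetrahedron is turned inside out. On one side of the wall its vertices are
\begin{equation}\label{eq:tet}
C(u,123),\quad C(u,134),\quad C(u+\epsilon_1,234),\quad C(u+\epsilon_3,124).
\end{equation}
On the other side the labels are shifted cyclically by one. All edges other than those of the tetrahedron persist. The graph $\Gamma_t$ changes only if $|u|=0,-1,-2$. For $|u|=0$ (resp.\ $-2$), an edge joining two white (resp.\ black) vertices is replaced by another such edge. For $|u|=-1$, a square is replaced by a square. We call these changes {\em flips}. They preserve the number of vertices.

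\begin{lemma}\label{lem:A}
Let $\alpha$ run over the $B$ pairs $(a,i)$ with $0\le i<n_a$. The algebra $\cA$ has invertible generators $q^{1/2},h_\alpha,Z_\alpha,X_l,Y_l$, with $Z_\alpha=1$ for one $\alpha$, subject only to the centrality conditions and to one relation
\begin{equation}\label{eq:one}
\prod_{l=1}^g X_lY_lX_l^{-1}Y_l^{-1}\ \prod_\alpha Z_\alpha h_\alpha^{\pm1}Z_\alpha^{-1}=\pm q^{M/2}\qquad(M\in\Z).
\end{equation}
\end{lemma}

\pf
On a line in the $z$-direction the level is nondecreasing, and it passes from $\le0$ to $\ge1$ at exactly one point. This point lies on $\Gamma_t$ if and only if the value $1$ is skipped. So $\Gamma_t$ projects injectively to $\R^2$, and the complement of its image is the disjoint union of the projections of the open cells of level $1$. These are bounded convex polygons. Hence $\Gamma_t$ is connected.

Modulo $\Z^3$, the number of triple points is
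\[
\sum_{a<b<c}\det(L_a,L_b,L_c)=2A\sum_a\gamma_a ,
\]
since the coefficient of each $\gamma_a$ is the shoelace formula for $2A$. The shift $z\to z+1$ raises the level by $\sum\gamma_a$. Replacing $t$ by $t+\epsilon_1$ raises it by one, and flips preserve the number of vertices. So any two consecutive levels together contain the same number of triple points modulo $\Z^2$, and this number is $4A$. Thus $\Gamma_t/\Z^2$ has $4A$ vertices and $6A$ edges.

For each vertex of type $\{a,b,c\}$ take a triangle with corners $a,b,c$. Glue the triangles according to the edges, matching the labels. We get a closed connected surface $\Sigma$. Orient the white triangles by the cyclic order and the black ones oppositely. Along an edge of type $\{a,b\}$, directed by $L_a\times L_b$, the derivative of $\theta_c$ is $\det(L_a,L_b,L_c)$. The third coordinate increases towards a white end and decreases towards a black end. So the side $ab$ is oriented from $a$ to $b$ exactly at the forward end, and $\Sigma$ is orientable.

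By convex position, the plane $\theta_a=i$ contains a direction in which all the other $\theta_b$ increase. As above, $\Gamma_t$ meets each line of that direction in the plane exactly once. So it meets the plane in a single path, with period $\xi_a$. The vertices of $\Sigma$ therefore correspond to the pairs $\alpha$. Its Euler characteristic is $B-2A$, which equals $2-2g$ by Pick's formula.

Now use (\ref{eq:qp}) to keep one generator for each edge modulo $\Z^2$. One relation remains for each triangle. It says that the boundary word, with a power of $h_\alpha$ inserted at each corner $\alpha$, equals a power of $q^{1/2}$ up to sign. The exponents around the vertex $\alpha$ add up to $\kappa_a(\pm\xi_a)=\pm1$. Multiplying the edge generators on the left and right by powers of the $h_\alpha$, we collect these exponents at one corner of each vertex. Multiplying by signs and powers of $q^{1/2}$, we make the right sides equal to $1$ for all triangles but one.

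These $4A-1$ relations present the fundamental group of the following space: open each vertex of $\Sigma$ into a boundary loop $h_\alpha^{\pm1}$, delete the interior of the last face, and identify all vertices. By the classification of surfaces, this group is free on the $h_\alpha$, handle loops $X_l,Y_l$, and paths $Z_\alpha$ from one vertex to the others. They can be chosen so that the last relation takes the form (\ref{eq:one}).\qed

\medskip
We deduce Theorem \ref{th:main}(i). After absorbing the sign in one $h_\alpha$, we have $\cA=\C[G]$ for a group $G$. If $J$ omits a side, (\ref{eq:one}) eliminates a noncentral $h_\alpha$. Then $G$ is the product of the free abelian group on the central generators and a free group of rank
\[
2g+(B-1)+\sum_{a\notin J}n_a-1=2A+\sum_{a\notin J}n_a .
\]
If $J$ contains all sides and $g=0$, eliminating one $h_\alpha$ again leaves the product of a free abelian group and a free group. In these two cases put $H=G$.

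In the remaining case $G$ is a central extension of $\pi_1(\Sigma)*F_{B-1}$ by the group $G_0$ generated by $q^{1/2}$ and the $h_\alpha$. This group is free abelian, as one sees in the Heisenberg-type quotient where $Z_\alpha=1$ and $X_l=Y_l=1$ for $l>1$. Let $H\subset G$ be the kernel of the exponent sum of $X_1$. Subgroups of infinite index in $\pi_1(\Sigma)$ are free, so $H/G_0$ is free by Kurosh's theorem. Hence $H\cong G_0\times H/G_0$.

In every case the derived series $H^{(j)}$ has trivial intersection, and $G/H^{(j)}$ has a finite normal series with torsion-free abelian factors. So $G$ is residually (locally indicable and amenable). Jaikin-Zapirain \cite{JZ} proved that the group algebra of such a group has a universal division ring of fractions. When $J$ omits a side, this ring is also universal for the localization of $\cA$ at the nonzero polynomials in the central generators, so it is the free skew field. This proves (i).

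\medskip
To control denominators we use a sign rule. Put $\varsigma_a(v)=(-1)^{v_{a+1}+\cdots+v_\nu}$. Real values $f_{ab}(v)$ will be called {\em positive} if, for some signs $\varepsilon_{a,i}$,
\begin{equation}
\sgn f_{ab}(v)=\delta_a(v)\delta_b(v),\qquad \delta_a(v)=\varepsilon_{a,v_a}\,\varsigma_a(v).
\end{equation}
For $c\ne a,b$ this gives
\begin{equation}\label{eq:sgn}
\sgn f^c_{ab}=\delta_a(u)\delta_b(u)\sgn\bigl((a-c)(b-c)\bigr).
\end{equation}

There is a homomorphism $\cA\to\C$ which is real on the generators, is positive on the edges, and makes the $h_{a,i}$ ($i\in\Z$) pairwise distinct for each $a$. To see this, treat signs and absolute values separately. The signs $\delta_a\delta_b$ satisfy (\ref{H1}) and (\ref{H2}). They satisfy (\ref{eq:qp}) if we take
\[
q^{1/2}>0,\qquad \sgn h_{a,i}=\varsigma_a(\ell(\xi_a)),\qquad \varepsilon_{a,i+n_a}=\varsigma_a(\ell(\eta_a))\,\varepsilon_{a,i}.
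\]
For the absolute values, the proof of Lemma \ref{lem:A} leaves only the condition $\prod|h_\alpha|^{\pm1}=q^{M/2}$. It involves every side, so a general choice separates the $h_{a,i}$ of each side.

Let $\cO_+\subset\cD$ be the subring to which this homomorphism extends. Values in $\cD$ are {\em admissible} if they lie in $\cO_+$ and have positive image. Such values are invertible in $\cO_+$.

\begin{lemma}\label{lem:ext}
Every solution is obtained from its values on $\Gamma_t$ by fixed rational formulas, in which only values of the solution are inverted. The generators of $\cA$ extend to an admissible quasi-periodic solution over $\cD$.
\end{lemma}

\pf
We carry values through a flip. For $|u|=0,-2$, the value on the new edge is forced by (\ref{H1}) or (\ref{H2}) at either end. The two old relations show that both ends give the same value, and admissibility is preserved.

For $|u|=-1$, start from (\ref{eq:tet}). Take a basis $\phi_1,\phi_3$ and define $\phi_2,\phi_4$ by (\ref{eq:vec}) at the two black vertices. The eight old values at these four vertices are then ratios of the $\phi_a$. The four new values are forced by (\ref{H3}):
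\begin{equation}\label{eq:flip}
f^b_{ac}=(f^d_{ab}-f^c_{ab})\,f^d_{bc},\qquad \{a,b\}=\{2,4\},\quad\{c,d\}=\{1,3\}.
\end{equation}
For admissible values, $f^d_{ab}$ and $f^c_{ab}$ have images of opposite signs by (\ref{eq:sgn}). So $\phi_2,\phi_4$ are independent, and (\ref{eq:flip}) gives the remaining ratios. Hence all relations (\ref{H1})--(\ref{H3}) among the twelve values hold. Also $f^b_{ac}$ gets the sign of $f^d_{ac}$, which is the sign required by (\ref{eq:sgn}) because $a,c$ are cyclically adjacent. Crossing a wall back undoes the flips.

We claim that the result of a sequence of wall crossings depends only on the final chamber. Since $\R^\nu$ is simply connected, it suffices to check a small loop around a general point $t_0$ of a face of codimension two. At $t_0$ at most five planes meet at any point, and the edges present at $t_0$ keep their values along the loop. So each multiple point can be treated separately. At a quadruple point a flip is done and undone. A quintuple point $C(u,S)$ matters only for $|u|=0,-1,-2,-3$. For nearby general $t$, the vertices of the polyhedron $\{\theta_a\le u_a,\ a\in S\}$ correspond, through its normal fan, to the triangles of a triangulation of the pentagon $S$.

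If $|u|=0$, the local graph is the 1-skeleton of this polyhedron. It is a tree, and (\ref{H1}) determines its inner values from the outer ones. So they return to their initial values.

If $|u|=-1$, the three vertices of the polyhedron are the local black vertices. Their relations (\ref{eq:vec}) span a subspace $R$ of the left vector space with basis $\phi_a$ ($a\in S$). A square flip preserves $R$ by the description above. The other flips change only edges with two white ends, so they preserve $R$ too. The quotient by $R$ has dimension two, and any two corners of a triangle of the triangulation give a basis of it. Hence $R$ determines the values at the black vertices. The local white vertices $C(u+\epsilon_c,\cdot)$ are among the two vertices of the polyhedron for $S\setminus\{c\}$. So for each $c$ at most one inner edge has two white ends, and (\ref{H1}) determines its value from the others. Again all values return.

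For $|u|=-2,-3$, reflect $\R^3$ in the quintuple point. Write $\epsilon_I=\sum_{c\in I}\epsilon_c$. The edge $C(u+\epsilon_I,ab)$ goes to $C(u+\epsilon_{I^*},ab)$, where $I^*=S\setminus(I\cup\{a,b\})$. Give it the value $\tilde f_{ba}=-f_{ab}$ in the opposite ring. This exchanges the white and black vertex relations and preserves (\ref{H3}). It reduces these cases to the previous two, and the claim follows.

A given edge $C(v,ab)$ with $|v|=0$ is present for $t$ in a nonempty open convex set. It persists through all walls within that set, so it receives a single value. Every instance of (\ref{H1}) with distinct indices, and of (\ref{H2}), occurs at a vertex of some $\Gamma_t$. Every instance of (\ref{H3}) occurs at some flip. With $f_{aa}=1$ we obtain a solution. All steps were forced, which proves the first assertion. Finally, the relations are invariant under $f_{ab}(v)\mapsto\mu_{a,v_a}(\lambda)^{-1}f_{ab}(v+\ell(\lambda))\mu_{b,v_b}(\lambda)$. This substitution fixes the values on $\Gamma_t$, so it fixes the solution.\qed

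\medskip
This proves Theorem \ref{th:main}(ii).

\medskip\noindent
{\bf The fourth part} (automorphisms):

\begin{lemma}\label{lem:pos}
For a positive quasi-periodic solution with real $\chi\neq1$, the potential $U_{a,i}$ vanishes nowhere, and the reflected solution is positive.
\end{lemma}

\pf
The vector $\ell(\xi_a)$ is a nonempty sum of roots $\epsilon_d-\epsilon_c$ with $\ell_d(\xi_a)>0>\ell_c(\xi_a)$. For all such pairs, $a,c,d$ are in the same cyclic order. The increment $f^a_{ac}f^d_{ca}$ has the sign
\[
\varepsilon_{a,u_a}\,\varepsilon_{a,u_a+1}\sgn\bigl((c-a)(c-d)(a-d)\bigr).
\]
So $(\chi-1)U(v)$ is a sum of terms of one sign, and this sign depends only on $v_a$. Hence (\ref{eq:refl}) is positive, with new signs $\varepsilon_{a,\cdot}$.\qed

\medskip
Let $f$ be the solution of Lemma \ref{lem:ext}. The differences $h_{a,i}-h_{a,j}$ ($i\neq j$) are invertible in $\cO_+$. By Lemma \ref{lem:pos} and induction, $f$ is regular. So $f^\sigma$ is defined for every $\sigma\in W_J$. Its values on $\Gamma_t$ and its multipliers define a homomorphism $\varphi_\sigma:\cA\to\cD$, which extends to a local subring $\cO_\sigma\subset\cD$.

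For $\tau\in W_J$, Lemma \ref{lem:ext}, (\ref{eq:U}) and (\ref{eq:refl}) compute $f^\tau$ from the generators of $\cA$. The same formulas compute $(f^\sigma)^\tau$ from their images under $\varphi_\sigma$, and no zero is inverted in doing so. Therefore the values of $f^\tau$ lie in $\cO_\sigma$, and
\begin{equation}
\varphi_\sigma(f^\tau)=f^{\sigma\tau}.
\end{equation}
Thus $W_J$ acts by automorphisms on the subring $\cB\subset\cD$ generated by $\cA$ and the values of all the $f^\tau$.

Let $N$ be a square matrix over $\cB$. If $\varphi_\sigma(N)$ is invertible over $\cD$, then $N$ is invertible over the local ring $\cO_\sigma$, hence over $\cD$. The converse follows on using $\sigma^{-1}$. A division ring generated by a homomorphic image of a ring is determined, up to a unique isomorphism, by the square matrices which it inverts \cite[\S7.2]{C}. So $\varphi_\sigma$ extends uniquely to an automorphism of $\cD$. The action is faithful because it sends $h_{a,i}$ to $h_{a,\sigma_a(i)}$, and these elements are distinct for each $a$. This completes the proof of Theorem \ref{th:main}.

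\medskip
For Theorem \ref{th:free}, take the triangle with $\ell_1(\lambda)=m\lambda_1$ and $\ell_2(\lambda)=n\lambda_2$. Let $\kappa_1=-\lambda_2$, $\kappa_2=\lambda_1$ and $J=\{1,2\}$. Put
\begin{equation}\label{eq:tri}
v_{ij}=(i,-j,j-i),\qquad y_{ij}=f_{12}(v_{ij}),\qquad h_i=h_{1,i},\qquad k_j=h_{2,-j}^{-1}.
\end{equation}
Here all edges of level $0$ are present. Each vertex lies on one path $\theta_3=l$, and its relation expresses the next value on that path through the previous one and a $y_{ij}$. Closing the path determines $h_{3,l}$. So the $mn$ elements $y_{ij}$, together with one $f_{13}$ on each of the $n_3$ paths modulo $\Z^2$, are free generators. In particular $q,h_i,k_j,y_{ij}$ generate the free skew field ${\cal K}$.

Equation (\ref{eq:U}) gives $U_{1,i}(v_{ij})=P_{ij}$ and $U_{2,-j-1}(v_{i+1,j+1})=-Q_{ij}$. Hence $r_{1,i}$ and $r_{2,-j-1}$ restrict to (\ref{eq:r}) and (\ref{eq:s}). The translations $\epsilon_1-\epsilon_3$ and $\epsilon_3-\epsilon_2$ restrict to $\pi$ and $\rho$. The action on the $h_i$ and $k_j$ is already faithful, and Theorem \ref{th:free} follows.

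\section{Discrete dynamical systems}

Any translation in one of the affine Weyl groups can serve as a time evolution. The groups of the other sides are then its B\"acklund transformations. We first locate the original system.

\begin{example}{\rm
For the triangle (\ref{eq:tri}), take $o=3$ and write $X_{ij}=x_{12}(v_{ij})$, so that $X_{ij}=w(v_{i+1,j})-w(v_{i,j-1})$. By (\ref{eq:e'}) and (\ref{eq:w'}), $s_j$ changes only the columns $j,j+1$ of $X$ modulo $n$, and
\begin{equation}\label{eq:refac}
X'_{i,j+1}X'_{ij}=X_{i,j+1}X_{ij},\qquad X'_{ij}+X'_{i+1,j+1}=X_{ij}+X_{i+1,j+1}.
\end{equation}
Similarly $r_i$ changes only the rows $i,i+1$ modulo $m$, and it preserves $X_{ij}X_{i+1,j}$ and $X_{ij}+X_{i+1,j+1}$.

Now start from commuting indeterminates with $X_{i+m,j}=X_{i,j+n}=X_{ij}$. Solve $T_2e_1=e_1X$ and $T_1e_2=-e_2X$, with $e_1=1$ for $j=0$ and $e_2=1$ for $i=0$. This gives a quasi-periodic solution with
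\[
q^{1/2}=h_{3,l}=1,\qquad h_i^{-1}=\prod_{j=1}^nX_{ij},\qquad k_j^{-1}=(-1)^m\prod_{i=1}^mX_{ij}.
\]
It is positive when all $X_{ij}>0$, so it is regular by Lemma \ref{lem:pos}. The array $X'$ is again periodic, and two of its column or row products are exchanged. By \cite[Lemma 3.1]{KNY}, this property and (\ref{eq:refac}), or its analogue for rows, characterize the transformations of that paper. So the main theorem of \cite{KNY} is the commutative, autonomous, triangular case of the relations proved in section 3.}
\end{example}

\begin{example}{\rm
Let $m=2$ in Theorem \ref{th:free}, and write a bar for the translation $r_1\pi$. Put $\chi=h_2/h_1$, $P_j=P_{1j}$ and $z_j=P_j-P_{j-1}=y_{2j}y_{1j}^{-1}$. Then $\overline y_{1j}=-P_{j-1}^{-1}y_{2j}$ and $\overline y_{2j}=k_jP_jy_{1j}$, so that $\overline z_j=-k_jP_jz_j^{-1}P_{j-1}$. We obtain a closed system for $n$ noncommuting unknowns:
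\begin{equation}\label{eq:qP}
(\overline P_j-\overline P_{j-1})(P_j^{-1}-P_{j-1}^{-1})=k_j,\qquad P_{j+n}=\chi P_j,\qquad \overline\chi=q\chi .
\end{equation}
Its explicit form is
\[
\overline P_j=\frac1{q\chi-1}\sum_{l=1}^n k_{j+l}\,\bigl(P_{j+l}^{-1}-P_{j+l-1}^{-1}\bigr)^{-1}.
\]
The group $\widetilde W(A^{(1)}_{n-1})$ acts by B\"acklund transformations. By the second part of the proof, $s_j$ fixes $P_l$ for $l\not\equiv j$. Then (\ref{eq:s}) gives $s_j(P_j)=P_j+y_{2,j+1}Q_{1j}^{-1}y_{1j}^{-1}$, that is,
\begin{equation}
s_j(P_j)=P_j+(k_{j+1}-k_j)\bigl(k_jz_j^{-1}+k_{j+1}z_{j+1}^{-1}\bigr)^{-1}.
\end{equation}

Suppose that the variables commute, and put $\varphi_j=z_{j+1}/z_j$, $a_j=k_{j+1}/k_j$ and $g_j=1+\varphi_j+\cdots+\varphi_j\cdots\varphi_{j+n-2}$. Then $(\chi-1)P_{j-1}=z_jg_j$, and (\ref{eq:qP}) yields
\[
\overline\varphi_j=a_j\,\varphi_{j+1}\,\frac{g_{j+2}}{g_j},\qquad a_0a_1\cdots a_{n-1}=q .
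\]
This is the generalized $q$-Painlev\'e equation of \cite{KNY}. In particular, (\ref{eq:qP}) with $n=3$ is a form of $q$-$P_{IV}$ in noncommuting variables.}
\end{example}

The systems can also be evaluated on matrices.

\begin{prop}
Suppose that $J$ omits a side. For every $N\ge1$, substituting $N\times N$ matrices for the free generators of $\cD$, and scalars for the central parameters, gives a faithful birational action of $W_J$.
\end{prop}

\pf
Every element inverted in computing $f^\sigma$ is invertible at the scalar matrices given by the positive homomorphism of section 3. So it is invertible for generic matrices. The formulas therefore give a regular solution over the division ring of generic $N\times N$ matrices, and the first two parts of the proof apply to it. Faithfulness is again seen on the multipliers.\qed

\medskip
Finally, let $J$ contain all sides. For the triangle (\ref{eq:tri}), Theorem \ref{th:main} then gives three commuting groups, of types $A^{(1)}_{m-1}$, $A^{(1)}_{n-1}$ and $A^{(1)}_{d-1}$ with $d=\gcd(m,n)$, as is known for commuting variables \cite{MOT,GeR}. For a polygon with one interior point, (\ref{eq:one}) reads $X_1Y_1=\zeta\,Y_1X_1$, where $\zeta$ is, up to sign, a monomial in $q^{1/2}$ and the multipliers. In that case a quantum commutation relation follows from the centrality of the multipliers alone.

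\end{document}
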